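\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\dvg}{\operatorname{div}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}
\title[Discontinuities of weak solutions]{Discontinuities of weak solutions to doubly nonlinear parabolic equations: pointwise behavior and sharp dimension}
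\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded weak solutions to equations with measurable coefficients modeled on $\partial_t\beta(u)=\Delta_pu$ can be discontinuous. We develop a partial regularity theory for them. In the first part, $\beta$ is any strictly increasing graph and $p>1$. We show that a solution has a limit from the future at every point, and that every point is a Lebesgue point of its time slice. In the second part, we show that the set of discontinuities has zero parabolic Hausdorff measure of dimension $N-\frac{pm}{m+1-p}$ if $\beta^{-1}$ is H\"older continuous with exponent $\frac1m$. For $\beta(u)=|u|^{q-1}u$ this exponent is optimal throughout both ranges in which discontinuities occur. In the singular range, a solution can have a discontinuity at every instant of an interval if and only if $N>p+\frac p{2-p}$.
\end{abstract}
\maketitle

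\section{Introduction}
Let $E\subset\R^N$ be open and $E_T=E\times(0,T)$. A locally bounded, measurable function $u$ on $E_T$ has two \emph{semicontinuous envelopes},
\[
u_*(z)=\essliminf_{z'\to z}u(z'),\qquad u^*(z)=\esslimsup_{z'\to z}u(z').
\]
It has a continuous representative precisely when its \emph{discontinuity set} $\Sigma:=[u_*<u^*]$ is empty. We study $\Sigma$ for bounded weak solutions to equations with measurable coefficients modeled on
\[
\partial_t\beta(u)-\dvg(|Du|^{p-2}Du)\ni0,\qquad p>1,
\]
where $\beta$ is strictly increasing. The choice $\beta(u)=|u|^{q-1}u$ gives the doubly nonlinear equation, and graphs with jumps give Stefan problems.

For the doubly nonlinear equation, Liao \cite{Liao} proved that a weak supersolution bounded below agrees with $u_*$ almost everywhere, and that $u_*$ is determined at every point by earlier times. Hence $|\Sigma|=0$ for bounded solutions, whatever $p>1$ and $q>0$ are. For many exponents solutions are in fact H\"older continuous \cite{BDL,BDLS,CHSSY,LS,Sk}. Continuity is also known for graphs with one jump \cite{CE,DB82}, for several jumps \cite{GL}, and for general coercive graphs when the operator is the Laplacian or $p=N=2$ \cite{DBV}.

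Very recently Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHKL} found the limits of this theory. Bounded solutions to the doubly nonlinear equation are H\"older continuous, except in the degenerate range
\begin{equation}\label{Eq:D}
p>2,\qquad q>p-1,\qquad N>d:=\frac{pq}{q+1-p},
\end{equation}
and in the singular range
\begin{equation}\label{Eq:S}
p<2,\qquad q<p-1,\qquad N>d:=\frac{p}{2-p}.
\end{equation}
In both ranges they constructed self-similar solutions with a discontinuity. Only partial regularity can hold there, and two questions arise. How does a solution behave near a point of $\Sigma$? How large can $\Sigma$ be? We know of no general result beyond those of \cite{Liao}.

The \textbf{first part} (Section~\ref{S:2}) treats the first question for an arbitrary $\beta$. We prove that at \emph{every} point $(x_o,t_o)$ there is a number $\hat u$ such that
\[
\esslim_{\substack{(x,t)\to(x_o,t_o)\\ t-t_o>\delta|x-x_o|^p}}u(x,t)=\hat u\quad\text{for all }\delta>0,
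\qquad
\lim_{\rho\to0}\fint_{B_\rho(x_o)}|u(x,t_o)-\hat u|\,dx=0;
\]
see Theorem~\ref{Thm:point}. At a point of $\Sigma$, disturbances travel with infinite speed at exactly one of the levels $u_*$, $u^*$, and $\hat u$ is that level. Thus every blow-up at a discontinuity is a solution that becomes constant at time zero.

The usual De Giorgi iteration is not available here. It requires levels that are separated both in $u$ and in $\beta(u)$, and a general graph need not have them. We prescribe the \emph{measures} of the level sets instead, and let the levels depend on time. They are selected at each instant by an optimization, so their motion produces no error term.

The \textbf{second part} (Section~\ref{S:3}) contains the main result. Let $\mathcal H^s_p$ be the Hausdorff measure of the metric $\max\{|x|,|t|^{1/p}\}$, in which $E_T$ has dimension $N+p$. The scaling of the energy $\iint|Du|^p$ suggests the bound $N$ for the dimension of $\Sigma$. The true bound is smaller. In the ranges \eqref{Eq:D} and \eqref{Eq:S},
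\[
\mathcal H_p^{N-d}(\Sigma)=0,\qquad\text{and indeed}\qquad \dim\Sigma\le N-d-\delta,
\]
where $\delta>0$ depends only on $N$, $p$, $q$ and the ellipticity constants. Conversely, for every $s<N-d$ there is a solution with $\dim\Sigma\ge s$, for a scalar coefficient that takes two positive values. See Theorems~\ref{Thm:size} and \ref{Thm:sharp}. The upper bound has a version for every $\beta$, and it says that $\Sigma$ is empty when $N\le d$. So the thresholds of \cite{CHKL} are the places where a dimension formula changes sign. Table~\ref{Table} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{lccl}
\hline
Graph $\beta$ & $d$ & Conclusion & Sharpness\\ \hline
arbitrary & $p$ & $\mathcal H_p^{N-d}(\Sigma)=0$ & proved for $p>2$\\
$|u|^{q-1}u$, range \eqref{Eq:D} & $\frac{pq}{q+1-p}$ & $\dim\Sigma<N-d$ & proved\\
$|u|^{q-1}u$, range \eqref{Eq:S} & $\frac{p}{2-p}$ & $\dim\Sigma<N-d$ & proved, also in time\\ \hline
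\end{tabular}
\caption{Summary}\label{Table}
\end{table}

Several ingredients have earlier sources. Lemmas~\ref{Lm:initial} and \ref{Lm:DG} extend the two De Giorgi type lemmas of \cite{Liao} to all graphs. Lemma~\ref{Lm:entropy} is an entropy inequality in the manner of Carrillo \cite{Ca}. Differential inequalities for distribution functions come from symmetrization \cite{Ta,Va}, and Lemma~\ref{Lm:comp} is a local form of the comparison of concentrations used there. The compactness argument follows Alt and Luckhaus \cite{AL}. Section~\ref{S:3:1} starts from an integral Harnack estimate \cite{DGV}, and a logarithmic gain over that estimate is also what settles the case $N=d$ in \cite{CHKL}. Figalli, Ros-Oton and Serra \cite{FRS} used the absence of singular points in the future to bound the dimension of free boundary singularities in the Stefan problem.

\section{Pointwise behavior}\label{S:2}
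Let $\beta\colon\R\to\R$ be strictly increasing, with its jumps filled in. Since $u$ will be locally bounded, we may assume that this graph is onto. Its inverse $\Phi\colon\R\to\R$ is then continuous and non-decreasing. We call $u\in L^\infty_{\rm loc}(E_T)\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(E))$ a \emph{solution} if there are a function $v\in L^\infty_{\rm loc}(E_T)$ and a measurable vector field $\A$ with
\begin{equation}\label{Eq:pde}
u=\Phi(v),\qquad \partial_tv-\dvg\A=0\quad\text{in }\mathcal D'(E_T),
\end{equation}
\begin{equation}\label{Eq:str}
\A\cdot Du\ge C_o|Du|^p,\qquad|\A|\le C_1|Du|^{p-1}\quad\text{a.e. in }E_T.
\end{equation}
For a \emph{supersolution} we require $\partial_tv-\dvg\A\ge0$. This includes the usual operators $\A(x,t,u,Du)$. The \emph{data} are $N,p,C_o,C_1$. Unless stated otherwise, $\gm$ and $c$ are positive constants that depend only on the data, and not on $\beta$. We write $Q_\rho=B_\rho\times(-\rho^p,\rho^p)$ and $Q_\rho(z)=z+Q_\rho$.

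For a solution, $t\mapsto v(\cdot,t)$ has a weakly continuous representative. We use it to define $u(\cdot,t)=\Phi(v(\cdot,t))$ for every $t$.

\begin{theorem}\label{Thm:point}
Let $u$ be a solution in $E_T$. For every $z_o=(x_o,t_o)\in E_T$ there is a number $\hat u(z_o)$ such that, for all $\delta>0$,
\begin{equation}\label{Eq:limits}
\esslim_{\substack{(x,t)\to z_o\\ t-t_o>\delta|x-x_o|^p}}u(x,t)=\hat u(z_o),\qquad
\lim_{\rho\to0}\fint_{B_\rho(x_o)}|u(x,t_o)-\hat u(z_o)|\,dx=0.
\end{equation}
If $z_o\in\Sigma$, then exactly one of the integrals
\[
I_*=\int_{u_*}^{u^*}\frac{da}{(\beta(a)-v_*)^{\frac1{p-1}}},\qquad
I^*=\int_{u_*}^{u^*}\frac{da}{(v^*-\beta(a))^{\frac1{p-1}}}
\]
diverges, the envelopes being evaluated at $z_o$. We have $\hat u=u_*$ if $I_*=\infty$, and $\hat u=u^*$ if $I^*=\infty$.
\end{theorem}

\begin{remark}\label{Rmk:zero}
For $\beta(u)=|u|^{q-1}u$, such an integral diverges at a non-zero level if and only if $p\le2$. Hence one of $u_*$, $u^*$ vanishes at each point of $\Sigma$.
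\end{remark}

In Sections~\ref{S:2:1}--\ref{S:2:3}, $u$ is a bounded supersolution near the cylinders considered. After subtracting constants, we assume
\[
v\ge0,\qquad\Phi(0)=0.
\]
Statements for subsolutions follow by changing the signs of $u$ and $v$. The change of variables $u\to u/k$, $v\to v/M$, $x\to x/\rho$, $t\to tk^{p-1}/(M\rho^p)$ alters $\beta$ but not the data.

\subsection{Test functions that follow the solution}\label{S:2:1}
A \emph{Lebesgue instant} is a Lebesgue point of $t\mapsto v(\cdot,t)\in L^1_{\rm loc}$. Let $f\colon[0,\infty)\to[0,\infty)$ be bounded and non-increasing, and put $\bar f=f\circ\beta$, which is defined off a countable set. For a Lipschitz weight $\om(x)\ge0$ with compact support, set
\begin{align*}
H_{f,\om}(t)&=\int\int_0^{v(x,t)}f(\sigma)\,d\sigma\,\om\,dx,\\
\cD_{f,\om}(t)&=\int\big(|\bar f'(u)|\,\A\cdot Du\,\om-\bar f(u)\,\A\cdot D\om\big)\,dx.
\end{align*}
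Here $\bar f'$ is the almost everywhere derivative. The definition makes sense because $Du$, and hence $\A$, vanishes a.e.\ on the preimage under $u$ of a null set.

\begin{lemma}\label{Lm:entropy}
For Lebesgue instants $t_1<t_2$ we have $H_{f,\om}(t_2)-H_{f,\om}(t_1)\ge\int_{t_1}^{t_2}\cD_{f,\om}\,dt$.
\end{lemma}
\begin{proof}
First let $f=g\circ\Phi$ with $g$ Lipschitz, and let $F$ be a primitive of $f$. By concavity,
\[
F(v(t))-F(v(t-h))\ge g(u(t))\,(v(t)-v(t-h)).
\]
Average the differential inequality over $(t-h,t)$, test it with $g(u(t))$ times a cutoff function, and let $h\to0$. This gives
\begin{equation}\label{Eq:chain}
\partial_tF(v)\ge\dvg(g(u)\A)-g'(u)\,\A\cdot Du.
\end{equation}

Next we claim that, for $M>0$ and $a=\Phi(M)$,
\begin{equation}\label{Eq:kato}
\lambda_M:=\partial_t\min\{v,M\}-\dvg(\chi_{[u<a]}\A)\ge0.
\end{equation}
Let $[M_-,M_+]=\Phi^{-1}(a)\cap[0,\infty)$. For $M=M_\pm$ the claim follows from \eqref{Eq:chain} by letting $g$ tend to the characteristic function of $[0,a]$ or $[0,a)$. The function $w=\min\{v,M_+\}-\min\{v,M_-\}$ then satisfies $\partial_tw=\lambda_{M_+}-\lambda_{M_-}\ge-\lambda_{M_-}$. Mollification shows that $\partial_t\min\{w,M-M_-\}\ge-\lambda_{M_-}$ as well. Since $\min\{v,M\}=\min\{v,M_-\}+\min\{w,M-M_-\}$, the claim follows.

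For general $f$ let $g_j(a)=\int_a^\infty\min\{|\bar f'|,j\}$. The function $f-g_j\circ\Phi$ is non-negative and non-increasing, so it is a superposition of functions $\chi_{[0,M)}$ with $M\le\infty$. Apply \eqref{Eq:kato} to it and \eqref{Eq:chain} to $g_j$, add, and let $j\to\infty$.
\end{proof}

If $f=\chi_{[0,M)}\,g\circ\Phi$ with $g$ Lipschitz and $g'<0$, Young's inequality gives
\begin{equation}\label{Eq:young}
\cD_{f,\om}\ge\int_{[u<\Phi(M)]\cap[\om>0]}\Big(c|g'(u)||Du|^p\om-\gm\frac{g(u)^p}{|g'(u)|^{p-1}}\frac{|D\om|^p}{\om^{p-1}}\Big)dx.
\end{equation}

The next lemma allows $f$ to depend on time. Fix weights $\om_0,\dots,\om_J$ and consider a family of functions
\[
X(t)=\sum_jH_{f_j,\om_j}(t)+\ell+\ell't,\qquad \cD X:=\sum_j\cD_{f_j,\om_j}+\ell',
\]
in which the $f_j$ and the slopes $\ell'$ are uniformly bounded.

\begin{lemma}\label{Lm:env}
Let $\cP$ be the maximum, or the minimum, of such a family, attained at each Lebesgue instant. Then $\cP(t_2)-\cP(t_1)\ge\int_{t_1}^{t_2}\cP'\,dt$ for Lebesgue instants $t_1<t_2$. Moreover, for a.e.\ $t$,
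\[
\cP'(t)\ge\cD X(t)\quad\text{for every $X$ with }X(t)=\cP(t).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{Lm:entropy} there is one integrable $G$ such that every $X+\int^tG$ is non-decreasing. Then so is $\cP+\int^tG$, which proves the first assertion.

The images of the measures $\A\cdot Du\,\om_j\,dxdt$ and $\A\cdot D\om_j\,dxdt$ under $(x,t)\mapsto(u,t)$ are absolutely continuous. Call their densities $e_j\ge0$ and $\tilde e_j$. Outside a null set of times that does not depend on $f$,
\[
\cD_{f,\om_j}(t)=\int\big(|\bar f'(a)|e_j(a,t)-\bar f(a)\tilde e_j(a,t)\big)\,da.
\]
Let $t$ be such a time, a point of differentiability of $\cP$, and a Lebesgue point of all $e_j,\tilde e_j$ as $L^1(\R)$-valued functions. Let $X(t)=\cP(t)$. For a maximum, $\cP(t+h)-\cP(t)\ge\int_t^{t+h}\cD X$. For a minimum, $\cP(t)-\cP(t-h)\ge\int_{t-h}^t\cD X$. Divide by $h$ and use Fatou's lemma.
\end{proof}

We mostly use the probability measures $d\mu_\rho=\om_\rho\,dx$, where $\om_\rho$ is a multiple of $(\rho^2-|x|^2)_+^{\lceil p\rceil}$. They satisfy $|D\om_\rho|^p\om_\rho^{1-p}\le\gm\rho^{-N-p}$. Put
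\[
n=N+2\lceil p\rceil,\qquad\kappa=\frac p{2n}.
\]
The measure $\mu_\rho$ is the projection of normalized Lebesgue measure on a ball of $\R^n$. De Giorgi's isoperimetric inequality in that ball and H\"older's inequality give, for $w\in W^{1,p}(B_\rho)$ and $a<b$,
\begin{multline}\label{Eq:iso}
(b-a)^p\min\{\mu_\rho[w\le a],\mu_\rho[w\ge b]\}^{p-2\kappa}\\
\le\gm\rho^p\mu_\rho[a<w<b]^{p-1}\int_{[a<w<b]}|Dw|^p\,d\mu_\rho.
\end{multline}

\subsection{De Giorgi type lemmas}\label{S:2:2}
In this section $\rho_j=\frac12+2^{-j-1}$. We begin with a lemma that involves initial data.

\begin{lemma}\label{Lm:initial}
Let $M,k>0$ with $\Phi(M)\le k$, and let $\eps\in(0,1)$. If $v(\cdot,t_o)\ge M$ in $B_\rho$ at a Lebesgue instant $t_o$, then $v\ge(1-\eps)M$ in $B_{\rho/2}$ for $0<t-t_o<c\,\eps\rho^pMk^{1-p}$.
\end{lemma}
\begin{proof}
Normalize $\rho=M=k=1$ and $t_o=0$. Put $M_j=1-\eps+\eps2^{-j}$, $w_j=(\Phi(M_j)-u)_+$ and
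\[
Y_j=\fint_0^\tau\!\!\int_{B_{\rho_j}}w_j^p\,dxdt,\qquad S_j=\esssup_{0<t<\tau}|[v(\cdot,t)<M_j]\cap B_{\rho_j}|.
\]
Let $\zeta$ be a standard cutoff function between $B_{\rho_{j+1}}$ and $B_{\rho_j}$. Apply Lemma~\ref{Lm:entropy} and \eqref{Eq:young} with $\om=\zeta^p$ and $f=\chi_{[0,M_j)}(\lambda+\Phi(M_j)-\Phi)$, where $\lambda>0$. Since $H_{f,\om}(0)-H_{f,\om}(t)\ge\lambda\int(M_j-v)_+\zeta^p\,dx$, we obtain
\[
\lambda\eps S_{j+1}+\int_0^\tau\!\!\int|D(w_j\zeta)|^p\,dxdt\le\gm^{j+1}\tau(\lambda^p+Y_j).
\]
Let $\lambda\downarrow Y_j^{1/p}$, and use $\int|w|^p\le\gm|[w\ne0]|^{p/N}\int|Dw|^p$ for $w=w_j\zeta$. This gives
\[
S_{j+1}\le\gm^{j+1}\frac\tau\eps Y_j^{1-\frac1p},\qquad Y_{j+1}\le\gm^{j+1}S_j^{\frac pN}Y_j.
\]
As $Y_{j+1}\le Y_j\le|B_1|$, it follows that $Y_{j+2}\le\gm^{j+1}(\tau/\eps)^{p/N}Y_j^{1+(p-1)/N}$. If $\tau\le c\eps$, then $Y_j\to0$ faster than any geometric sequence. Hence $S_j\to0$.
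\end{proof}

The next lemma is the key step. It says that the \emph{elliptic} De Giorgi lemma holds on average in time, whatever $\beta$ is.

\begin{lemma}\label{Lm:average}
Let $k=\Phi(L)>0$ and $y(t)=\rho^{-N}|[u(\cdot,t)<k]\cap B_\rho|$. For every interval $I$,
\[
\int_{I\cap[y>0]}y(t)^{-\kappa}\,\|(k-u(\cdot,t))_+\|^p_{L^\infty(B_{\rho/2})}\,dt\le\gm\big(k^p|I|+kL\rho^p\big).
\]
\end{lemma}
\begin{proof}
Normalize $\rho=k=1$ and write $\mu_j=\mu_{\rho_j}$. Then $\mu_{j+1}\le2^N\mu_j$, and $dx\le b^{j+1}d\mu_j$ on $B_{\rho_{j+1}}$ for some $b=b(N,p)>1$. Fix $\varsigma$ by $b\varsigma^\kappa=\frac12$ and put $s_j=\frac14\varsigma^j$. For $J\ge1$ define
\[
\cP(t)=\max_{L\ge M_0\ge\dots\ge M_J\ge0}\ \sum_{j=0}^Js_j^{\kappa-1}\int_0^{M_j}(2-\Phi(\sigma))\big(s_j-\mu_j[v(\cdot,t)\le\sigma]\big)\,d\sigma.
\]
Then $0\le\cP\le\gm L$, and Lemma~\ref{Lm:env} applies with $f_j=s_j^{\kappa-1}\chi_{[0,M_j)}(2-\Phi)$.

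Fix $t$ and a maximizer. Put $M_{-1}=L$ and $a_j=\Phi(M_j)$. If $M_j<M_{j-1}$, we may increase $M_j$ slightly. Therefore
\begin{equation}\label{Eq:opt1}
a_j<a_{j-1}\quad\Longrightarrow\quad\mu_j[u\le a_j]\ge s_j.
\end{equation}
If $M_j>0$, we may decrease together all $M_i$ with $i\ge j$ and $M_i=M_j$. So the sum of $s_i^{\kappa-1}(s_i-\mu_i[v<M_j])$ over these $i$ is non-negative. Since $\sum_{i\ge j}s_i^\kappa\le2s_j^\kappa$, we get
\begin{equation}\label{Eq:opt2}
\mu_j[u<a_j]\le2s_j\le\tfrac12,
\end{equation}
which is trivial if $M_j=0$. In particular $|[u<a_j]\cap B_{\rho_j}|\le2b^js_{j-1}$ for $j\ge1$. By the choice of $\varsigma$, the negative terms from \eqref{Eq:young} have a bounded sum. Thus
\[
\cP'(t)\ge c\sum_{j=0}^Js_j^{\kappa-1}\int_{[u<a_j]}|Du|^p\,d\mu_j-\gm
\ge c\sum_{j=0}^Js_j^{-\kappa}(a_{j-1}-a_j)^p-\gm.
\]
For the second inequality we used \eqref{Eq:iso} with the measure $\mu_{j-1}$ between the levels $a_j$ and $a_{j-1}$, together with \eqref{Eq:opt1} and \eqref{Eq:opt2}. The term $j=0$ on the right is bounded.

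Suppose $a_J<1$, and let $i$ be the first index with $a_i<1$. By \eqref{Eq:opt1}, $s_i\le\gm y(t)$. H\"older's inequality gives
\[
(1-a_J)^p\le\gm s_i^\kappa\sum_{j=i}^Js_j^{-\kappa}(a_{j-1}-a_j)^p\le\gm\,y(t)^\kappa\,(\cP'(t)+\gm).
\]
Let $\alpha_J(t)$ be the largest $a\le1$ with $|[u(\cdot,t)<a]\cap B_{1/2}|\le2b^{J+1}s_J$. By \eqref{Eq:opt2}, $a_J\le\alpha_J(t)$. Integration yields $\int_{I\cap[y>0]}y^{-\kappa}(1-\alpha_J)^p\,dt\le\gm(L+|I|)$. As $J\to\infty$, $\alpha_J(t)$ decreases to $\min\{1,\essinf_{B_{1/2}}u(\cdot,t)\}$.
\end{proof}

\begin{lemma}\label{Lm:DG}
Let $u$ be a supersolution with $|u|\le M_o$, not necessarily normalized, and let $\eps>0$. There are $\nu,\xi\in(0,1)$, depending only on the data, $\beta$, $M_o$ and $\eps$, such that for all $k\in\R$
\[
|[u<k]\cap Q_\rho|\le\nu|Q_\rho|\quad\Longrightarrow\quad u\ge k-\eps\ \text{ a.e. in }Q_{\xi\rho}.
\]
\end{lemma}
\begin{proof}
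Constants in this proof have the stated dependence. Let $\rho=1$ and normalize, so that we may assume $\eps<k\le2M_o$. Choose $M'<M$ with $\Phi(M')=k-\eps$ and $\Phi(M)=k-\frac\eps2$. By the uniform continuity of $\Phi$, $M-M'\ge c$. Lemma~\ref{Lm:initial} gives $\tau\in(0,\frac14)$ such that $v(\cdot,t)\ge M$ in $B_{1/2}$ implies $v\ge M'$ in $B_{1/4}\times(t,t+3\tau)$. For at least half of the times in $(-2\tau,-\tau)$ we have $y(t)\le\gm\nu$. By Lemma~\ref{Lm:average}, at some Lebesgue instant among them $(k-u)_+^p\le\gm\nu^\kappa$ in $B_{1/2}$. If $\nu$ is small, then $v\ge M$ there.
\end{proof}

\begin{remark}
By \cite[Theorem~2.1]{Liao}, it follows that bounded supersolutions have lower semicontinuous representatives for every $\beta$.
\end{remark}

\subsection{Expansion of positivity}\label{S:2:3}
In this section we assume that
\begin{equation}\label{Eq:osgood}
\int_0^1\beta(a)^{-\frac1{p-1}}\,da=\infty.
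\end{equation}
Then $\beta(0+)=0$, so $\Phi(M)>0$ for all $M>0$.

\begin{proposition}\label{Prop:pos}
Assume \eqref{Eq:osgood}. If $\mu_R[v(\cdot,t)\ge L]\ge\alpha$ for some $R,L,\alpha>0$ and a.e.\ $t$ near $0$, then $u_*(0,0)>0$.
\end{proposition}

We measure levels on a scale adapted to \eqref{Eq:osgood}. Given $k,K>0$, put
\[
h(a)=\big(e^K\beta(a)\big)^{\frac1{p-1}}+\frac a{p-1}+\delta,\qquad\vp(a)=\int_0^a\frac{d\sigma}{h(\sigma)},\qquad\Theta=\vp\circ\Phi.
\]
For $\delta=0$ the integral diverges, by \eqref{Eq:osgood} and Cauchy's condensation test. So we can fix $\delta>0$ with $\vp(k)=K$. The function $\vp$ is concave. If $g=e^{-\vp}$, then $g^p|g'|^{1-p}=gh^{p-1}$ is non-decreasing, because of the term $\frac a{p-1}$ in $h$.

\begin{lemma}\label{Lm:comp}
Let $\frac12\le\rho\le1$, $\Phi(L)\le k$, $0<\nu'<\nu\le1-\nu'$ and $S,\tau,\Delta>0$. Let $t_o$ be a Lebesgue instant. Suppose that $\mu_\rho[v(\cdot,t)<L]\le\nu$ and $|[v(\cdot,t)<L]\cap B_\rho|\le S$ for a.e.\ $t\in(t_o-\tau,t_o)$, and that
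\begin{equation}\label{Eq:small}
\Big(\frac\nu\Delta\Big)^{p-1}\Big(S+\frac\nu\tau\Big)\le c\,(\nu')^{p-2\kappa}
\end{equation}
with $c$ small. Then
\[
\mu_\rho[v(\cdot,t_o)<\tfrac12M]\le2e^{\Theta(M)}\nu'\quad\text{whenever }M>0\text{ and }\Theta(M)\le\Theta(L)-\Delta.
\]
\end{lemma}
\begin{proof}
Write $\mu=\mu_\rho$ and $\lambda(t)=\nu(t_o-t)/\tau$. Set
\begin{gather*}
\psi(a)=\max\Big\{\nu',\ \nu-\frac\nu\Delta\big(\Theta(L)-\vp(a)\big)\Big\},\\
Z(M,t)=\int_0^Mg(\Phi(\sigma))\big(\mu[v(\cdot,t)\le\sigma]-\psi(\Phi(\sigma))-\lambda(t)\big)\,d\sigma.
\end{gather*}
With $\pi=h^{-p}/g$, consider
\[
\cP(t)=-\int_0^{\Phi(L)}Z(\beta(a),t)_+\,\pi(a)\,da=\min_G\Big(-\int_GZ(\beta(a),t)\,\pi(a)\,da\Big),
\]
where $G$ runs over the Borel subsets of $(0,\Phi(L))$. Lemma~\ref{Lm:env} applies, with $\bar f(a)=g(a)\int_{G\cap(a,\infty)}\pi$. Use \eqref{Eq:young} for each level in $G$, the monotonicity of $gh^{p-1}$, and the relations $\pi gh^{p-1}=\vp'$ and $\pi\beta\le\vp'$. For the minimizer $G=[Z(\beta(\cdot),t)>0]$ we find
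\begin{equation}\label{Eq:Pprime}
\cP'(t)\ge C_o\int_{[u\in G]}|D\vp(u)|^p\,d\mu-\gm\Big(S+\frac\nu\tau\Big)\int_G\vp'\,da.
\end{equation}

Up to a countable set, $G$ is the disjoint union of the intervals $(a_1,a_2)=(\Phi(M_1),\Phi(M_2))$, where $(M_1,M_2)$ runs over the components of $[Z(\cdot,t)>0]\cap(0,L)$. The right derivative of $Z$ at $M_1$ is non-negative. The left derivative at $M_2$ is non-positive; for $M_2=L$ this is the hypothesis. Hence
\[
\mu[u\le a_1]\ge\psi(a_1)+\lambda,\qquad\mu[u<a_2]\le\psi(a_2)+\lambda.
\]
So $\mu[a_1<u<a_2]\le\frac\nu\Delta(\vp(a_2)-\vp(a_1))$. Also $\mu[u\le a_1]\ge\nu'$ and $\mu[u\ge a_2]\ge1-\nu\ge\nu'$. By \eqref{Eq:iso},
\[
\int_{[a_1<u<a_2]}|D\vp(u)|^p\,d\mu\ge c\Big(\frac\Delta\nu\Big)^{p-1}(\nu')^{p-2\kappa}\big(\vp(a_2)-\vp(a_1)\big).
\]
Sum over the components. Then \eqref{Eq:small} and \eqref{Eq:Pprime} give $\cP'\ge0$.

For $t$ close to $t_o-\tau$ we have $\psi+\lambda\ge\nu$, so $\cP(t)=0$. Therefore $\cP(t_o)=0$. By continuity, $Z(\cdot,t_o)\le0$ at the points $\beta(a\pm)$ for $0<a<\Phi(L)$, and $Z(\cdot,t_o)$ is convex between $\beta(a-)$ and $\beta(a+)$. Thus $Z(M,t_o)\le0$ for $M$ as in the statement. Since $\psi\circ\Phi=\nu'$ on $(0,M)$, this gives $\frac12Me^{-\Theta(M)}\mu[v<\frac12M]\le M\nu'$.
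\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:pos}]
By scaling, assume that the hypothesis holds with $R=1$ and $\alpha<\frac12$ for a.e.\ $t\in(-3,1)$. Let $\nu_0$ be a small constant, to be chosen in terms of the data.

Apply Lemma~\ref{Lm:comp} with $k=\Phi(L)$, $\rho=\tau=1$, $S=|B_1|$, $\nu=1-\alpha$ and $\nu'$ small. Choose $\Delta$ so large that \eqref{Eq:small} holds, then $K=\Delta+1$, and $M$ with $\Theta(M)=1$. We obtain $L_0>0$ such that
\begin{equation}\label{Eq:ind}
|[v(\cdot,t)<L_j]\cap B_{\rho_{j+1}}|\le\nu_j\quad\text{for a.e. }t\in(-1-2^{-j},1)
\end{equation}
holds for $j=0$.

Now redefine $\vp$ and $\Theta$ with $k=\Phi(L_0)$ and $K=1$. Put
\[
\eta=\frac\kappa{2p},\qquad\nu_{j+1}=\nu_j^{1+\eta/2},\qquad\Delta_j=\nu_j^\eta,
\]
and take $\nu_0$ so small that $\sum\Delta_j\le\frac14$. Suppose that \eqref{Eq:ind} holds for some $j$, with $1\ge\Theta(L_j)\ge1-2\sum_{i<j}\Delta_i$. Choose $M_j$ with $\Theta(M_j)=\Theta(L_j)-\Delta_j$, and put $L_{j+1}=\frac12M_j$. Apply Lemma~\ref{Lm:comp} with
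\[
L=L_j,\quad\rho=\rho_{j+1},\quad S=\nu_j,\quad\nu=\gm\nu_j,\quad\nu'=\nu_j^{1+\eta},\quad\tau=2^{-j-1},\quad\Delta=\Delta_j.
\]
Condition \eqref{Eq:small} follows from $\gm2^j\nu_j^\kappa\le1$. The conclusion gives \eqref{Eq:ind} for $j+1$ if $\gm^{j+1}\nu_j^{\eta/2}\le1$. Both inequalities hold for all $j$ when $\nu_0$ is small.

If $\Theta(L_{j+1})\ge\Theta(M_j)-\Delta_j$ at every step, the induction never stops. Then $\Theta(v)\ge\frac12$ a.e.\ in $B_{1/2}\times(-1,1)$, and we are done.

Otherwise let $j$ be the first step at which this fails. Put $k_1=\Phi(\frac12M_j)$ and $k_2=\Phi(M_j)$, so that $\vp(k_2)-\vp(k_1)>\Delta_j$. Since $\vp$ is concave and $\vp(k_2)\le1$, and since $h^{p-1}\ge M_j$ on $(k_1,k_2)$, we have
\[
k_1<(1-\Delta_j)k_2,\qquad\theta:=M_jk_2^{1-p}\le\Delta_j^{1-p}.
\]
Let $\tau=c\min\{\theta,1\}$ with $c$ small. By Lemma~\ref{Lm:average} and \eqref{Eq:ind}, at some Lebesgue instant in $(-2\tau,-\tau)$,
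\[
\|(1-u/k_2)_+\|^p_{L^\infty(B_{1/4})}\le\gm\nu_j^\kappa(1+\theta/\tau)\le\gm\Delta_j^{p+1}\le\Delta_j^p.
\]
At that instant $u>k_1$, and so $v\ge\frac12M_j$, in $B_{1/4}$. By Lemma~\ref{Lm:initial}, $v\ge\frac14M_j$ in $B_{1/8}\times(-\tau,\tau)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:point}}
If $z_o\notin\Sigma$ there is nothing to prove. Let $z_o=0\in\Sigma$, and write $u_*,u^*,v_*,v^*$ for the values at this point. For $r_i\to0$ put $u_i(x,t)=u(r_ix,r_i^pt)$. Define $v_i$ in the same way, and let $\A_i=r_i^{p-1}\A(r_ix,r_i^pt)$.

\begin{lemma}\label{Lm:blow}
Along a subsequence, $u_i\to U$ a.e.\ and $v_i(\cdot,t)\rightharpoonup V(\cdot,t)$ for every $t$. Here $v_*\le V\le v^*$, and $U=\Phi(V)$ is a solution in $\R^{N+1}$ with structure constants determined by the data. If $U_*(z)>k$, then $u_i\ge k$ in a fixed neighborhood of $z$ for all large $i$. The analogous statement holds for $U^*$.
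\end{lemma}
\begin{proof}
By \eqref{Eq:chain} with $g$ affine on the range of $u$, the gradients $Du_i$ are bounded in $L^p_{\rm loc}$. Integrate the equation over $(t,t+h)$ and test it with $u_i(t+h)-u_i(t)$ times a cutoff function. On compact sets this gives
\[
\iint(v_i(t+h)-v_i(t))(u_i(t+h)-u_i(t))\,dxdt\le Ch.
\]
Since $\Phi$ is monotone and locally uniformly continuous, $u_i(\cdot,\cdot+h)-u_i\to0$ in measure as $h\to0$, uniformly in $i$. Hence along a subsequence $u_i\to U$ a.e., $Du_i\rightharpoonup DU$ and $\A_i\rightharpoonup\A_\infty$. The equation makes $t\mapsto v_i(\cdot,t)$ weakly equicontinuous, so these converge for every $t$. The limit satisfies $U=\Phi(V)$ and $\partial_tV=\dvg\A_\infty$.

Let $B'=\Phi$. The proof of \eqref{Eq:chain}, carried out with forward and with backward differences, gives
\[
\partial_tB(v_i)=\dvg(u_i\A_i)-\A_i\cdot Du_i,
\]
and the same identity for the limit. By convexity,
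\[
0\le B(v_i)-B(V)-U(v_i-V)\le(u_i-U)(v_i-V),
\]
so $B(v_i)\rightharpoonup B(V)$. Thus $\A_i\cdot Du_i\to\A_\infty\cdot DU$ in distributions. By lower semicontinuity, the inequality $\A_i\cdot Du_i\ge c(|Du_i|^p+|\A_i|^{p/(p-1)})$ passes to the limit, and it implies \eqref{Eq:str}. The last two assertions follow from Lemma~\ref{Lm:DG}.
\end{proof}

We call such a limit a \emph{blow-up}. The lemma shows that $U_*(0)=u_*$ and $U^*(0)=u^*$.

\medskip
\noindent\emph{Step 1. If $I_*=\infty$, every blow-up satisfies $V=v_*$ for $t\ge0$.}
Suppose that $V(\cdot,0)\not\equiv v_*$. By weak continuity, $V-v_*$ satisfies the hypotheses of Proposition~\ref{Prop:pos}. Then $U_*(0)>u_*$, which is false. Hence $V(\cdot,0)=v_*$. Since $V\ge v_*$, we have $V(\cdot,t)\to v_*$ in $L^1_{\rm loc}$ as $t\to0$, so $0$ is a Lebesgue instant. Now apply Lemma~\ref{Lm:initial} to $v^*-V$ with $M=v^*-v_*$, and let $\rho\to\infty$ and then $\eps\to0$.

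\medskip
\noindent\emph{Step 2. If $I_*<\infty$, then $\essinf_{B_\rho}U(\cdot,t)=u_*$ for all $\rho>0$ and a.e.\ $t<0$.}
Otherwise Lemma~\ref{Lm:initial} gives $t_1<0$ with $U_*(0,t_1)>u_*$. So $u_i\ge k>u_*$ in a fixed neighborhood of $(0,t_1)$ for large $i$. Since $I_*<\infty$, we can choose $M$ with $u_*<\Phi(M)<k$ and
\[
(M-v_*)(\Phi(M)-u_*)^{1-p}\quad\text{as large as we wish.}
\]
On bounded sets $v_i\ge v_*-o(1)$. Hence Lemma~\ref{Lm:initial} carries the bound $v_i\ge\frac12(M+v_*)-o(1)$ from time $t_1$ to a full neighborhood of the origin. This contradicts $(v_i)_*(0)=v_*$.

\medskip
\noindent\emph{Step 3. Exactly one integral diverges.}
By Step~1 and its mirror image, they do not both diverge. Suppose that both converge. Put $L=v^*-v_*$ and $b=u^*-u_*$, and let $I=(-Lk^{1-p},0)$ for a small $k>0$. By symmetry and translation we may assume that $u_*=v_*=0$ and that $\mu_1[U(\cdot,t)\ge\frac b2]\ge\frac12$ for at least half of the times in $I$. Step~2 and Lemma~\ref{Lm:average} give the first of the estimates
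\[
\fint_I|[U(\cdot,t)<k]\cap B_{1/2}|^{-\kappa}\,dt\le\gm,\qquad
\fint_I\int|D\log(U+k)|^p\,d\mu_1dt\le\gm.
\]
The second follows from Lemma~\ref{Lm:entropy} and \eqref{Eq:young} with $g(a)=(a+k)^{1-p}$. At one of the selected times both integrands are at most $\gm$. Then \eqref{Eq:iso} yields $\log\frac{b}{4k}\le\gm$, which fails for small $k$.

\medskip
\noindent\emph{Step 4. Conclusion.}
Say $I_*=\infty$. By Step~1 and Lemma~\ref{Lm:blow}, $u(rx,r^pt)\to u_*$ as $r\to0$, uniformly on compact subsets of $[t>0]$. This is the first limit in \eqref{Eq:limits}. Moreover $v(r\,\cdot,0)\rightharpoonup v_*$ and $v(r\,\cdot,0)\ge v_*-o(1)$ in $B_1$. So the convergence is strong in $L^1(B_1)$, and the second limit follows. \qed

\section{The size of the discontinuity set}\label{S:3}
We say that $F\subset\R^{N+1}$ has \emph{covering exponent} $s$ if, for some $C$ and all $z$ and $0<r<R$, the set $F\cap Q_R(z)$ can be covered by $C(R/r)^s$ cylinders $Q_r(z')$. In $\R^N$ we use balls instead. The infimum of such $s$ is the Assouad dimension, which dominates the Hausdorff dimension. Put $\Sigma_\eps=[u^*-u_*\ge\eps]$, and let $\mathcal T$ be the projection of $\Sigma$ on the time axis.

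For a general $\beta$ we set $d=p$. If $\Phi$ is locally H\"older continuous with exponent $\frac1m$, where $m\ge1$ and $m>p-1$, we set
\[
d=\frac{pm}{m+1-p}.
\]
In the ranges \eqref{Eq:D} and \eqref{Eq:S} we take $m=\max\{1,q\}$, which gives the values of $d$ stated there.

\begin{theorem}\label{Thm:size}
Let $u$ be a solution with $|u|\le M_o$. If $N\le d$, then $\Sigma$ is empty. If $N>d$, then $\Sigma_\eps$ is a countable union of sets with covering exponent $N-d-\delta$, where $\delta>0$ depends only on the data, $\beta$, $m$, $M_o$ and $\eps$. In particular
\[
\mathcal H_p^{N-d}(\Sigma)=0,\qquad\mathcal H^{\frac{N-d}p}(\mathcal T)=0.
\]
For $\beta(u)=|u|^{q-1}u$ in the ranges \eqref{Eq:D} and \eqref{Eq:S}, $\delta$ depends only on the data and $q$.
\end{theorem}

\begin{theorem}\label{Thm:sharp}
Assume \eqref{Eq:D} or \eqref{Eq:S}, and let $0<s<N-d$. In each of the following cases there are a measurable coefficient $\fa(x,t)$ with two positive values and a solution $0\le u\le1$ of
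\[
\partial_tu^q=\dvg(\fa|Du|^{p-2}Du)
\]
in a cylinder, such that $\Sigma\supset\{(y,\tau(y)):y\in K\}$.
\begin{enumerate}
\item[(i)] In the range \eqref{Eq:D}: for every compact $K\subset\R^N$ with covering exponent $s$, and $\tau\equiv0$.
\item[(ii)] In the range \eqref{Eq:S}, given $\sigma\in(0,1]$ with $\sigma<s/p$: for some compact $K$ of Hausdorff dimension $s$ and some $\tau$ such that $\tau(K)$ has Hausdorff dimension $\sigma$. If $\sigma=1$, then $\tau(K)$ is an interval.
\end{enumerate}
\end{theorem}

\begin{remark}
In the range \eqref{Eq:S}, $\mathcal T$ is a Lebesgue null set if $N\le p+\frac p{2-p}$, and it can contain an interval otherwise. For $N=3$ the second case occurs when $p<3-\sqrt3$. In the range \eqref{Eq:D} we do not know whether the bound for $\mathcal T$ is optimal. Letting $q\to\infty$ in (i) shows that the exponent $N-p$ for general graphs is optimal when $p>2$.
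\end{remark}

\begin{remark}
If $\Phi$ is H\"older continuous with exponent $\frac1m$ and $m\le p-1$, then $d$ can be taken arbitrarily large, so $\Sigma$ is empty. For coercive graphs ($m=1$) the theorem thus gives continuity when $p\ge\frac{2N}{N+1}$. Unlike the continuity theorems quoted in the introduction, it provides no modulus.
\end{remark}

\subsection{Proof of Theorem~\ref{Thm:size}}\label{S:3:1}
In this section constants may also depend on $\beta$, $m$, $M_o$ and $\eps$. We first estimate how fast a blow-up becomes constant.

\begin{proposition}\label{Prop:decay}
There is a positive function $\varpi$, with the same dependence and $\varpi(\theta)\to0$ as $\theta\to0$, such that every blow-up $U$ at every $z\in\Sigma$ satisfies
\[
\big|[|U-\hat u(z)|\ge\tfrac\eps4]\cap\big(B_2\times(-2\theta^p,\infty)\big)\big|\le\varpi(\theta)\,\theta^{d+p}.
\]
\end{proposition}
\begin{proof}
By the proof of Theorem~\ref{Thm:point} we may assume that $\hat u(z)=0$, $U,V\ge0$, and $V=0$ for $t\ge0$. Write $\langle\cdot\rangle_\rho$ for the average over $B_\rho(y)\times(-2\theta^p,0)$, where $y\in\R^N$. Fix $\alpha\in(0,p-1)$ and put $r=(1+\alpha)(p-1)$. In the H\"older case take $\alpha$ so small that $r<m$.

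For every $f$ we have $H_{f,\om}(0)=0\le H_{f,\om}(t)$. Use Lemma~\ref{Lm:entropy} and \eqref{Eq:young} with $g(a)=(a+\lambda)^{-\alpha}$ and the weight $\om_{4\rho}$ centered at $y$:
\[
\langle(U+\lambda)^{-1-\alpha}|DU|^p\rangle_{2\rho}\le\gm\rho^{-p}\langle(U+\lambda)^{p-1-\alpha}\rangle_{4\rho}.
\]
H\"older's inequality and $\lambda\to0$ give $\langle|DU|^{p-1}\rangle_{2\rho}\le\gm\rho^{1-p}\langle U^r\rangle_{4\rho}^{(p-1)/r}$. Testing the equation with $\om_{2\rho}$, we obtain
\begin{equation}\label{Eq:mass}
\langle V\rangle_\rho\le\gm\Big(\frac\theta\rho\Big)^p\langle U^r\rangle_{4\rho}^{\frac{p-1}r}.
\end{equation}
Since $V\ge c$ on $[U\ge\frac\eps8]$, it suffices to show that the average of $V\chi_{[U\ge\eps/4]}$ over $B_2\times(-2\theta^p,0)$ is $o(\theta^d)$.

For general $\beta$, \eqref{Eq:mass} gives $\langle V\rangle_8\le\gm\theta^p$. Hence $\langle U^r\rangle_8=o(1)$ by the uniform continuity of $\Phi$, and \eqref{Eq:mass} gives $\langle V\rangle_2=o(\theta^p)$.

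In the H\"older case $U^m\le\gm V$. Put $Z=(\rho/\theta)^dV$ and $\varkappa=r/m<1$. By the definition of $d$, \eqref{Eq:mass} becomes
\begin{equation}\label{Eq:mass2}
\langle Z\rangle_\rho\le\gm\langle Z^\varkappa\rangle_{4\rho}^{\frac{p-1}r}.
\end{equation}
The finite number $Y=\sup_y\langle Z\rangle_\rho$ therefore satisfies $Y\le\gm Y^{(p-1)/m}$. Consequently
\begin{equation}\label{Eq:mass3}
\langle V\rangle_\rho\le\gm(\theta/\rho)^d\quad\text{for all }y,\rho,\theta.
\end{equation}
This is the bound $O(\theta^d)$. To improve it, we show that mass at a high level forces comparable mass at many lower levels.

For $\xi\in(0,1)$ we have $Z^\varkappa\le\xi^\varkappa+\xi^{1-\varkappa}Z+\xi^{-1}Z\chi_{[\xi<Z<1/\xi]}$. Given $\eta>0$, by \eqref{Eq:mass2}, \eqref{Eq:mass3} and Young's inequality we can choose $\xi$ and $\gm_\eta$ such that
\begin{equation}\label{Eq:band}
\langle Z\rangle_\rho\le\eta+\gm_\eta\langle Z\chi_{[\xi<Z<1/\xi]}\rangle_{4\rho}.
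\end{equation}
Let $S$ be the set of $y\in B_2$ with $U^*(y,t)\ge\frac\eps4$ for some $t\in(-2\theta^p,0)$, and let $\theta\le\rho\le1$. By Lemma~\ref{Lm:DG}, the integral of $V$ over $B_\rho(y)\times(-3\rho^p,0)$ is at least $c\rho^{N+p}$ for $y\in S$. By \eqref{Eq:mass3}, its integral over $B_3\times(-3\rho^p,0)$ is at most $\gm\rho^{d+p}$. So a maximal $\rho$-separated subset of $S$ has at most $\gm\rho^{d-N}$ points. Multiply \eqref{Eq:band} by $\rho^{N-d}\theta^d$ and sum over these points:
\[
\fint_{-2\theta^p}^0\int_{B_2}V\chi_{[U\ge\eps/4]}\,dxdt\le\gm\eta\theta^d+\gm_\eta\fint_{-2\theta^p}^0\int_{B_6}V\chi_{[\xi<(\rho/\theta)^dV<1/\xi]}\,dxdt.
\]
There are at least $c_\eta\log\frac1\theta$ radii in $[\theta,1]$ for which the level bands on the right are disjoint. By \eqref{Eq:mass3}, for one of them the last term is at most $\gm_\eta\theta^d/\log\frac1\theta$. Since $\eta$ is arbitrary, the proof is complete.
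\end{proof}

Now fix a small $\theta$. For $z=(x,t)\in\Sigma_\eps$ let $u_{z,r}$ be the solution rescaled about $z$ by the factor $r$. By Theorem~\ref{Thm:point}, Lemma~\ref{Lm:blow} and Proposition~\ref{Prop:decay}, there is $r(z)>0$ such that for $r\le r(z)$
\begin{gather}
t'-t\le\theta^p|x'-x|^p\quad\text{for all }(x',t')\in\Sigma_\eps\cap Q_r(z),\label{Eq:clean}\\
\big|[|u_{z,r}-\hat u(z)|\ge\tfrac\eps4]\cap\big(B_2\times(-2\theta^p,2\theta^p)\big)\big|\le2\varpi(\theta)\theta^{d+p}.\label{Eq:slab}
\end{gather}
The set $\Sigma_\eps$ is a countable union of sets $F$, each having some $r_o>0$ such that $r(z)\ge r_o$ on $F$ and the parabolic diameter of $F$ is less than $r_o$. For two points of $F$, \eqref{Eq:clean} applies in both directions, so $|t'-t|\le\theta^p|x'-x|^p$.

Let $z\in F$ and $r\le r_o$, and rescale $Q_r(z)$ to $Q_1$. Then $F\cap Q_1\subset[|t|\le\theta^p]$. At each $z'\in F\cap Q_1$, one of the two envelopes differs from $\hat u(z)$ by at least $\frac\eps2$. By Lemma~\ref{Lm:DG}, the set in \eqref{Eq:slab} has measure at least $c\theta^{N+p}$ in $Q_{\theta/2}(z')$. Hence a maximal $\theta$-separated subset of $F\cap Q_1$ has at most
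\[
\gm\varpi(\theta)\theta^{d-N}\le\tfrac12\theta^{d-N}
\]
points, if $\theta$ was chosen small enough. For $N\le d$ this number is less than one, so $F$ is empty. For $N>d$, iteration shows that $F$ has covering exponent $N-d-\delta$, where $\theta^\delta=\frac12$.

Finally let $\beta(u)=|u|^{q-1}u$. By Remark~\ref{Rmk:zero}, $|u|\le3\eps$ near each point of $\Sigma_\eps\setminus\Sigma_{2\eps}$. Dividing $u$ by $\eps$ and rescaling time preserves $\beta$ and the data. So we may take $\eps=1$ and $M_o=3$. \qed

\subsection{Proof of Theorem~\ref{Thm:sharp}}
We insulate a shrinking neighborhood of $K$. Finite speed of propagation keeps the solution equal to $1$ inside it, while a barrier forces the solution down outside.

In case (i) let $\beta(u)=|u|^{q-1}u$. In case (ii) we construct $1-u$ in place of $u$, which amounts to taking $\beta(u)=1-|1-u|^{q-1}(1-u)$.

\subsubsection{The construction}
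Let $K$ be compact with covering exponent $s$, let $\Omega$ be a large ball containing it, and put $\fd=\operatorname{dist}(\cdot,K)$. Since $s<N-d$,
\[
\int_{B_\rho(x)}\fd^{-d}\,dy\le\gm\rho^N\max\{\rho,\fd(x)\}^{-d}.
\]
From now on constants depend on $N,p,q,K$. By \cite{KM92}, the equation $-\Delta_pW=\fd^{-d}$ has a non-negative $p$-superharmonic solution in a much larger ball. By \cite{KM92,KM94}, such a function with Riesz measure $\mu$ satisfies
\[
c\mathbf W(x,R)\le W(x)\le\gm\inf_{B_R(x)}W+\gm\mathbf W(x,2R),\quad
\mathbf W(x,R)=\int_0^R\Big(\frac{\mu(B_\rho(x))}{\rho^{N-p}}\Big)^{\frac1{p-1}}\frac{d\rho}\rho,
\]
if $B_{3R}(x)$ lies in its domain. As $\frac{d-p}{p-1}=\frac dm$, this gives
\begin{equation}\label{Eq:W}
c\,\fd^{-d/m}\le W\le\gm\,\fd^{-d/m}\quad\text{in }\Omega.
\end{equation}

Given a continuous $\tau\colon K\to[0,\infty)$, an initial time $t_o<0$ and numbers $b,\fa_o>0$, put
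\[
\Gamma=\bigcup_{y\in K}\big[|x-y|^p<b(\tau(y)-t)\big],\qquad\fa=\fa_o\text{ on }\Gamma,\qquad\fa=1\text{ elsewhere}.
\]
Let $R_o^p=b(\max\tau-t_o)$. Let $u$ solve $\partial_t\beta(u)=\dvg(\fa|Du|^{p-2}Du)$ in $\Omega\times(t_o,\infty)$, with zero lateral data and initial datum $\min\{1,(2-\fd/R_o)_+\}$. A weak solution with $0\le u\le1$, continuous in time with values in $L^1(\Omega)$, exists by the standard method of implicit time discretization and monotonicity \cite{AL}. The coefficient is averaged over each time step in that scheme.

\begin{lemma}\label{Lm:core}
If $\fa_o\le cb$ with $c$ small, then $u^*(y,\tau(y))=1$ for all $y\in K$.
\end{lemma}
\begin{proof}
Suppose that $\fa=\fa_o$ in $B_\rho\times(t_1,t_2)$, that $u(\cdot,t_1)=1$ in $B_\rho$, and that $t_2-t_1\le c\rho^p/\fa_o$. We claim that $u=1$ in $B_{\rho/2}\times(t_1,t_2)$. Put $M_j=2^{-j}$ and $k_j=1-\Phi(1-M_j)$. Then $M_jk_j^{1-p}\ge c2^{j\varsigma}$, where $\varsigma=p-2>0$ in case (i) and $\varsigma=\frac{p-1}q-1>0$ in case (ii). If $v\ge1-M_j$ in a concentric ball, Lemma~\ref{Lm:initial} gives $v\ge1-M_{j+1}$ in the ball whose radius is smaller by $\gm(\fa_o(t_2-t_1)2^{-j\varsigma})^{1/p}$. These losses sum to at most $\frac\rho2$, which proves the claim.

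Now let $R(t)^p=b(\tau(y)-t)$. Suppose that $u(\cdot,t_1)=1$ in $B_{R(t_1)/2}(y)$, as is the case for $t_1=t_o$. Define $t_2$ by $R(t_2)=\frac12R(t_1)$. The cylinder $B_{R(t_1)/2}(y)\times(t_1,t_2)$ lies in $\Gamma$, so $u=1$ in $B_{R(t_2)/2}(y)\times(t_1,t_2]$. Iterate.
\end{proof}

For upper bounds we use barriers $\bar u=\ell+\lambda(t)W$, where $\ell\ge0$ and $\lambda>0$ is Lipschitz and non-increasing. Let $\Omega'$ be $\Omega$ or a cube in it. Suppose that $u\le\bar u$ on $\partial\Omega'\times(t_1,t_2)$ and that $\fa=1$ on $[u>\bar u]$. Suppose also that $\lambda$ is constant, or that on $[u>\bar u]$ the values of $u$ lie in an interval $[0,k]$ where $\beta$ is $C^1$. Test the equations for $u$ and $W$ with $\min\{1,(u-\bar u)_+/\delta\}$, which vanishes near $K$, and treat the time derivative as in \eqref{Eq:chain}. The monotonicity of $\Delta_p$ and $\delta\to0$ give
\begin{equation}\label{Eq:barrier}
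\int_{\Omega'}(\beta(u)-\beta(\bar u))_+\,dx\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{\Omega'\cap[u>\bar u]}\big(\beta'(\bar u)|\lambda'|W-\lambda^{p-1}\fd^{-d}\big)\,dxdt.
\end{equation}

\subsubsection{The degenerate range}
Take $\tau=0$, $t_o=-1$ and $\bar u=(c|t|)^{1/(q+1-p)}W$ for $t<0$. By \eqref{Eq:W}, $W^q\le\gm\fd^{-d}$, so the integrand in \eqref{Eq:barrier} is negative if $c$ is small. If $b$ is small, then $\bar u\ge1$ on $\Gamma$ and on the support of the initial datum. Hence $u\le\bar u$ for $t<0$, and therefore $u_*(\cdot,0)=0$. Together with Lemma~\ref{Lm:core}, this proves (i).

\subsubsection{The singular range}
Here $m=1$ and $d(p-1)=d-p$. Let $\theta=2^{-N/s}<\frac12$ and $r_j=\theta^j$. Let $K\subset[0,1]^N$ be the Cantor set obtained by keeping the $2^N$ corner cubes of relative size $\theta$ at each step. It has Hausdorff dimension $s$ and covering exponent $s$. A \emph{cell} of generation $j$ is the open cube obtained from a cube of that generation by moving its faces out by $\frac13(1-2\theta)r_j$. Cells are nested. Those of generation $j$ are at distance at least $cr_j$ from each other, and $\fd\ge cr_j$ outside them.

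Label $y\in K$ by its digits $y_j\in\{0,\dots,2^N-1\}$. For a large integer $i_o$, put
\[
\tau(y)=r_{i_o}^p\sum_{j\ge1}y_j2^{-Nj/\sigma}.
\]
Then $\tau(K)$ is as required. The oscillation of $\tau$ in a cell of generation $j$ is at most $r_j^{s/\sigma}$. In particular $|\tau(y)-\tau(y')|\le\gm|y-y'|^p$.

Put $W_i=r_i^dW$, which is comparable to $(r_i/\fd)^d$. By \eqref{Eq:W} we can fix $\eta\in(0,\frac14)$ such that
\begin{equation}\label{Eq:eta}
W_{i+1}(x)\le2\quad\Longrightarrow\quad\eta W_{i+1}\le\tfrac18\ \text{ in }B_{\fd(x)/2}(x)\cap\Omega.
\end{equation}
We take $t_o=-Tr_{i_o}^p$ and $b=c_o/T$. The constant $c_o$ is chosen first, then $T\ge1$, and $\fa_o$ is chosen last according to Lemma~\ref{Lm:core}. No constant below depends on $\fa_o$.

Fix $y\in K$ and let $\alpha=p\sigma/s<1$. For $i\ge i_o$ let $\Omega_i$ be the cell of generation $\lceil\alpha i\rceil$ that contains $y$, and put $t_i=\tau(y)-Tr_i^p$. Let $x\in\Omega_i$ and $y'\in K$. If $y'\in\Omega_i$, then $\tau(y')-\tau(y)\le r_i^p$. If not, then $\tau(y')-\tau(y)\le\gm|x-y'|^p$. So for small $c_o$ we have $\fd^p\le2c_or_i^p$ on $\Gamma\cap(\Omega_i\times(t_i,\infty))$. Decreasing $c_o$ further,
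\begin{equation}\label{Eq:one}
\fa=1\quad\text{in }\big(\Omega_i\cap[\eta W_{i+1}<1]\big)\times(t_i,\infty).
\end{equation}

Define $\ell_{i_o}=0$ and $\ell_{i+1}=\ell_i+\sup_{\partial\Omega_{i+1}}W_i$. The increments are at most $\gm\theta^{(1-\alpha)di}$, so all $\ell_i\le\frac18$ if $i_o$ is large. We claim that
\begin{equation}\label{Eq:claim}
u\le\ell_i+W_i\quad\text{in }\Omega_i\times(t_i,\infty),\qquad i\ge i_o.
\end{equation}
For $i=i_o$ this follows from \eqref{Eq:barrier} in $\Omega$, because $R_o^p\le2c_or_{i_o}^p$ and so $W_{i_o}\ge1$ where $\fd\le2R_o$. Assume \eqref{Eq:claim} for some $i$, and let $\bar t=\frac12(t_i+t_{i+1})$. Since $\beta'$ is unbounded near $1$, we lower the high levels first.

\medskip
\noindent\emph{Step 1. If $T$ is large, then $u\le\frac12+\frac14W_{i+1}$ in $\Omega_i\times(\bar t,\infty)$.}
There is a fixed integer $j_o$ such that $W_i\le\frac18$, and hence $u\le\frac14$, on the part of $\Omega_i$ outside the cells of generation $i-j_o$. We may assume $i-j_o>\lceil\alpha i\rceil$. Let $\Omega'\subset\Omega_i$ be one of these cells. Apply \eqref{Eq:barrier} in $\Omega'$ to the stationary barrier $\bar u=\frac14+\eta W_{i+1}$, using \eqref{Eq:one}. Since $-\Delta_p\bar u\ge cr_i^{-p}$ there,
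\[
\big|[u>\bar u]\cap(\Omega'\times(t_i,\infty))\big|\le\gm r_i^{N+p}.
\]
So $(t_i,\bar t)$ contains an interval of length $2r_i^p$ over which this set has measure at most $\gm r_i^{N+p}/T$. Let $t'$ be its midpoint.

Let $x\in\Omega'$ with $W_{i+1}(x)\le2$. By \eqref{Eq:eta} and \eqref{Eq:one}, we have $\fa=1$ and $\bar u\le\frac38$ in $Q_{cr_i}(x,t')$, and this cylinder meets no other cell of generation $i-j_o$. The density of $[u>\frac38]$ in it is therefore at most $\gm/T$. For large $T$, Lemma~\ref{Lm:DG} gives $u\le\frac12$ near $(x,t')$. Thus $u(\cdot,t')\le\frac12+\frac14W_{i+1}$ throughout $\Omega'$. By \eqref{Eq:barrier} this persists for later times.

\medskip
\noindent\emph{Step 2. The low levels.}
In $\Omega_{i+1}\times(\bar t,\infty)$ use $\bar u=\ell_{i+1}+\lambda(t)W_{i+1}$. Here $\lambda$ decreases linearly from $\theta^{-d}$ at $\bar t$ to $1$ at $t_{i+1}$, and equals $1$ afterwards. By \eqref{Eq:claim}, $u\le\bar u$ on the parabolic boundary. On $[u>\bar u]$, Step~1 gives $W_{i+1}<\frac23$ and $u<\frac23$. So $\fa=1$ and $\beta'$ is bounded there. The integrand in \eqref{Eq:barrier} is at most
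\[
\Big(\frac{\gm}{T}-1\Big)r_{i+1}^{d-p}\,\fd^{-d},
\]
which is negative for large $T$. This proves \eqref{Eq:claim} for $i+1$.

\medskip
By \eqref{Eq:claim}, $u\le\frac14$ on open sets arbitrarily close to $(y,\tau(y))$. Hence $u_*\le\frac14$ at this point, while $u^*=1$ by Lemma~\ref{Lm:core}. This proves (ii). \qed

\begin{thebibliography}{99}
\bibitem{AL} H.W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.
\bibitem{BDL} V. B\"ogelein, F. Duzaar and N. Liao, \emph{On the H\"older regularity of signed solutions to a doubly nonlinear equation}, J. Funct. Anal. 281 (2021), 109173.
\bibitem{BDLS} V. B\"ogelein, F. Duzaar, N. Liao and L. Sch\"atzler, \emph{On the H\"older regularity of signed solutions to a doubly nonlinear equation. Part II}, Rev. Mat. Iberoam. 39 (2023).
\bibitem{CE} L.A. Caffarelli and L.C. Evans, \emph{Continuity of the temperature in the two-phase Stefan problem}, Arch. Rational Mech. Anal. 81 (1983), 199--220.
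\bibitem{Ca} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. 147 (1999), 269--361.
\bibitem{CHKL} F.M. Cassanello, E. Henriques, L. Kurki Sch\"atzler and N. Liao, \emph{Critical regularity for doubly nonlinear equations}, arXiv:2612.12355.
\bibitem{CHSSY} S. Ciani, E. Henriques, M. Savchenko, I.I. Skrypnik and Y. Yevgenieva, \emph{Regularity for doubly nonlinear equations in the mixed regime}, arXiv:2602.09906.
\bibitem{DB82} E. DiBenedetto, \emph{Continuity of weak solutions to certain singular parabolic equations}, Ann. Mat. Pura Appl. 130 (1982), 131--176.
\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, New York, 2012.
\bibitem{DBV} E. DiBenedetto and V. Vespri, \emph{On the singular equation $\beta(u)_t=\Delta u$}, Arch. Rational Mech. Anal. 132 (1995), 247--309.
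\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, \emph{The singular set in the Stefan problem}, J. Amer. Math. Soc. 37 (2024), 305--389.
\bibitem{GL} U. Gianazza and N. Liao, \emph{Continuity of the temperature in a multi-phase transition problem}, arXiv:2109.04435; \emph{Part II}, Interfaces Free Bound. 26 (2024), 625--674.
\bibitem{KM92} T. Kilpel\"ainen and J. Mal\'y, \emph{Degenerate elliptic equations with measure data and nonlinear potentials}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 591--613.
\bibitem{KM94} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994), 137--161.
\bibitem{Liao} N. Liao, \emph{Regularity of weak supersolutions to elliptic and parabolic equations: lower semicontinuity and pointwise behavior}, J. Math. Pures Appl. 147 (2021), 179--204.
\bibitem{LS} N. Liao and L. Sch\"atzler, \emph{On the H\"older regularity of signed solutions to a doubly nonlinear equation. Part III}, Int. Math. Res. Not. IMRN (2022).
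\bibitem{Sk} I.I. Skrypnik, \emph{On the H\"older continuity of signed solutions to doubly nonlinear parabolic equations in the mixed degenerate/singular cases}, arXiv:2602.14800.
\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.
\bibitem{Va} J.L. V\'azquez, \emph{Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations}, Adv. Nonlinear Stud. 5 (2005), 87--131.
\end{thebibliography}
\end{document}
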